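\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vol}{\mathsf{Vol}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\ip}[2]{\langle #1, #2\rangle}
\newcommand{\plo}{\underline{p}}
\newcommand{\phigh}{\overline{p}}

\title{Contextual Search via Widths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In contextual search, a learner repeatedly guesses the inner product of a hidden
vector $v\in[0,1]^d$ with an adversarial unit vector, and is told only whether the
guess was high or low. Paes Leme and Schneider used intrinsic volumes to obtain
regret $O(d^4)$ for the symmetric loss and $O(d^4\log\log(dT))$ for the pricing
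loss over $T$ rounds, with two algorithms that run in randomized polynomial time.

We give a short proof of both results with a single deterministic polynomial-time
algorithm. It runs the ellipsoid method in directions where the set of
consistent vectors is wide, and the one-dimensional rule of Kleinberg and Leighton,
with a different exponent, in all other directions. It never estimates a volume.
Apart from the ellipsoid step, the only geometric fact in the proof is that shrinking a
convex body by a factor $\lambda$ towards one of its points gives a subset with
$\lambda^d$ times the volume.
\end{abstract}

\section{Introduction}

A seller faces a buyer with a fixed unknown value in $[0,1]$, posts a price each
day, and sees whether the buyer accepts. If the aim is to be close to the value,
binary search has bounded total error. If the aim is revenue, a price that is
slightly too high forfeits the whole sale, and the search has to be more cautious.
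Kleinberg and Leighton \cite{KL03} showed that the least possible revenue loss over
$T$ days is $\Theta(\log\log T)$.

\emph{Contextual search} is the same problem with a new product every day. The
product is described by a unit vector $u_t\in\R^d$ chosen by an adversary, and is
worth $\ip{u_t}{v}$ for a hidden $v\in[0,1]^d$. The two aims above become the
\emph{symmetric loss} and the \emph{pricing loss}. Paes Leme and Schneider
\cite{PS18} proved that the one-dimensional rates survive up to factors polynomial
in $d$: regret $O(d^4)$ is achievable for the first loss, and $O(d^4\log\log(dT))$
for the second.

We give a simpler proof of these theorems, with slightly better bounds. One
algorithm, which does not know $T$, has both of the following guarantees.
\begin{enumerate}
\item Its regret for the symmetric loss is $O(d^{3.5}\log(2d))$.
\item Its regret for the pricing loss is $O(d^{3.5}\log(2d)+d^{2.5}\log\log T)$.
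\end{enumerate}
A round consists of two linear programs and at most one ellipsoid update. To our
knowledge, the earlier polynomial-time algorithms with $\log\log T$ regret in
general dimension are all randomized.

\paragraph{Techniques}
Suppose the values consistent with past feedback form an interval of length $w$. We
guess the point at distance $\eta w$ from its lower end. An overpriced guess then
reduces the volume of a suitable convex body to a fraction $O(d\eta)$ of what it was.
A sale removes a cap of that body, and the crudest estimate says that the cap holds
a fraction $(\eta/2)^d$ of the volume.

This estimate is exponentially weak, and indeed bisecting the interval is known
to have regret exponential in $d$ \cite{CLP20}. Our observation is that the
weakness does no harm when $w\le\eta^{2d}$, because the loss from a sale is then
smaller still. Since $\eta$ needs only to be polynomially small in $d$, this covers
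all widths below $d^{-O(d)}$. The ellipsoid method converges geometrically, so it
disposes of all larger widths in $\poly(d)$ rounds.

\paragraph{Related Work}
The contextual pricing model goes back to Amin, Rostamizadeh and Syed \cite{ARS14}.
For adversarial contexts, Cohen, Lobel and Paes Leme \cite{CLP20} and Lobel, Paes
Leme and Vladu \cite{LPV18} obtained regret $\poly(d)\log T$. Our treatment of wide
directions is the shallow-cut ellipsoid method in the form used in \cite{CLP20}.
Feng and Rezaeimoghadam \cite{FR26} recently combined that method with clipped
guesses and lower-endpoint prices, as we also do, to handle a drifting $v$ with
bounds that contain a factor $\log^2T$.

The closest work, and the simplest earlier proof of the pricing theorem that we
know, is by Liu, Paes Leme and Schneider \cite{LPS21}. For $v$ in the unit ball they
obtain $O(d\log d)$ for the symmetric loss and $O(d\log\log T+d\log d)$ for the
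pricing loss, so their dependence on $d$ is better than ours. We take from them the
potential, which is the volume of the set of consistent vectors inflated by a small
ball, and the method of counting rounds one scale at a time. They use a separate
algorithm for each loss, and each guess comes from a volume quantile of the inflated
set. Their analysis therefore has to bound the volume of a slab around the
cut, which they do through a largest cross-section and the cones over it. Their
implementation needs approximate volume computation, a separation oracle for the
inflated set, and a random perturbation of the guesses. We need none of these steps.
The inflated set occurs only in our analysis, and because our cut is measured from an
extreme point, there is no slab to bound. Rescaling about an extreme point is itself a
classical device, which \cite{PS18} uses to analyze halving algorithms.

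For the symmetric loss alone, short potential arguments with better bounds are now
known. In the unit ball, Cai et al.\ \cite{Cai26} get $O(d)$ deterministically, in a
more general cutting-plane game, and Cosson et al.\ \cite{Cos26} get the optimal
$O(\sqrt d)$ in expectation. These bounds do not control the number of overpriced
guesses. Here the symmetric bound needs no argument of its own, since it is one of
the steps towards the pricing bound.

\paragraph{Paper organization}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:oned} recalls the
one-dimensional rule as motivation. Section~\ref{sec:lemmas} proves the two geometric
facts we use. Section~\ref{sec:main} contains the algorithm, both regret bounds and
the running time. Section~\ref{sec:general} treats other losses.

\section{Preliminaries}\label{sec:prelim}

\subsection{Contextual search}

An adversary fixes $v\in[0,1]^d$. In round $t=1,\dots,T$ it presents a unit vector
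$u_t$, which may depend on the past. Write $\theta_t=\ip{u_t}{v}$. The learner guesses
$p_t$ and is told either that $\theta_t\ge p_t$ or that $\theta_t\le p_t$; in a tie,
either answer is allowed. The \emph{regret} is the sum over all rounds of one of two
losses:
\[
\textbf{symmetric loss: } |\theta_t-p_t|, \qquad
\textbf{pricing loss: } \theta_t-p_t\mathbf 1\{p_t\le\theta_t\}.
\]
The learner \emph{overprices} in round $t$ if $p_t>\theta_t$.

\subsection{Notation and framework}

The \emph{knowledge set} $S_t$ is the polytope of points of $[0,1]^d$ that agree with
all answers received before round $t$. It always contains $v$. Let
\[
\plo_t=\min_{x\in S_t}\ip{u_t}{x},\qquad
\phigh_t=\max_{x\in S_t}\ip{u_t}{x},\qquad
w_t=\phigh_t-\plo_t .
\]
We call $w_t\le\sqrt d$ the \emph{width} of round $t$. All our guesses lie in
$[\plo_t,\phigh_t]$. Hence the symmetric loss is at most $w_t$. So is the pricing
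loss, unless we overprice, in which case it equals $\theta_t\le\sqrt d$.

Let $B$ be the unit ball, and let $B_0$ be the ball of radius $\sqrt d$ about the
center of the cube. For $0<r\le1/2$ and every $t$,
\begin{equation}\label{eq:budget}
v+rB\subseteq S_{t+1}+rB\subseteq S_t+rB\subseteq B_0,
\qquad
\frac{\Vol(B_0)}{\Vol(v+rB)}=\Big(\frac{\sqrt d}{r}\Big)^{d}.
\end{equation}

\section{One dimensional case}\label{sec:oned}

Here is a variant of the rule of \cite{KL03}. Given a small $\eta$, guess
$\plo_t+\eta w_t$ for as long as $\eta^4<w_t\le\eta^2$. An overpriced guess multiplies
the width by $\eta$, so there are at most two of them. A sale multiplies it by
$1-\eta$, so there are $O(\eta^{-1}\log\eta^{-1})$ sales, each losing at most
$\eta^2$. The phase therefore costs $O(1)$. Now replace $\eta$ by $\eta^2$ and
repeat. After $O(\log\log T)$ phases the width is at most $1/T$, and one can guess
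$\plo_t$ from then on.

In $d$ dimensions a sale will guarantee only a factor $1-(\eta/2)^d$. We make up for
this by using $\eta$ on the range $\eta^{4d}<w_t\le\eta^{2d}$.

\section{Interlude: caps and ellipsoids}\label{sec:lemmas}

The first lemma turns a decrease in width into a decrease in volume.

\begin{lemma}[Cap Lemma]\label{lem:cap}
Let $S'\subseteq S$ be nonempty compact convex sets in $\R^d$ and let $u$ be a unit
vector. Suppose $\ip{u}{x}$ ranges over $[a,a+w]$ on $S$ and is at least $a+h$ on
$S'$, where $0\le h\le w$. Then for every $r>0$,
\[
\Vol(S'+rB)\le(1-\lambda^d)\,\Vol(S+rB),\qquad\text{where }\lambda=\frac{h}{w+2r}.
\]
\end{lemma}

\begin{proof}
On $K=S+rB$ the function $\ip{u}{x}$ ranges over $[a-r,a+w+r]$. Let $q\in K$ attain
the minimum. The set $q+\lambda(K-q)$ lies in $K$ by convexity, has volume
$\lambda^d\Vol(K)$, and satisfies $\ip{u}{x}\le a-r+h$. The set $S'+rB$ also lies in
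$K$, and satisfies $\ip{u}{x}\ge a-r+h$.
\end{proof}

The second is the textbook shallow-cut step of the ellipsoid method
\cite[Chapter~3]{GLS88}. We include the calculation for completeness.

\begin{lemma}[Shallow cut]\label{lem:shallow}
Let $E$ be an ellipsoid with center $c$, let $u$ be a unit vector, and let
$s=\max_{x\in E}\ip{u}{x-c}$. The set $\{x\in E;\ \ip{u}{x-c}\ge-s/(4d)\}$ is
contained in an explicit ellipsoid $E(u)$ of volume at most $e^{-1/(12d)}\Vol(E)$.
\end{lemma}

\begin{proof}
After an affine map the set is $\{z\in B;\ z_1\ge-\delta\}$ with $\delta=1/(4d)$. Its
points satisfy $\|z\|^2+\frac1d(z_1+\delta)(z_1-1)\le1$. Completing the square with
$\mu=(1-\delta)/(2d+2)$ gives
\[
\Big(1+\frac1d\Big)(z_1-\mu)^2+\sum_{i\ge2}z_i^2
\le 1+\frac{\delta}{d}+\Big(1+\frac1d\Big)\mu^2\le1+\frac1{2d^2}.
\]
The outer inequality defines $E(u)$. The square of its volume ratio to $B$ is
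$(1+\frac1{2d^2})^d/(1+\frac1d)\le e^{1/(2d)}\,2^{-1/d}\le e^{-1/(6d)}$.
\end{proof}

\section{Higher dimensions}\label{sec:main}

For $k\ge1$ let $\eta_k=(3d)^{-2^k}$, so that $\eta_{k+1}=\eta_k^2$. Let
$\eps=\eta_1^{2d}=(3d)^{-4d}$. Besides $S_t$, Algorithm~\ref{alg:main} stores one
ellipsoid $E$, initially $B_0$, whose center we denote by $c$.

\begin{algorithm}[h]
\caption{WidthSearch (round $t$)}\label{alg:main}
\begin{algorithmic}[1]
\IF{$w_t>\eps$ (a \emph{wide} round)}
  \STATE guess the point $p_t$ of $[\plo_t,\phigh_t]$ nearest to $\ip{u_t}{c}$, and
  receive the answer
  \STATE choose $u\in\{u_t,-u_t\}$ with $\ip{u}{x-c}\ge0$ on $S_{t+1}$, and replace
  $E$ by $E(u)$
\ELSIF{$w_t>1/t^2$ (a \emph{narrow} round)}
  \STATE find the \emph{level} $k\ge1$ with $\eta_k^{4d}<w_t\le\eta_k^{2d}$
  \STATE guess $p_t=\plo_t+\eta_kw_t$
\ELSE
  \STATE guess $p_t=\plo_t$ (a \emph{settled} round)
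\ENDIF
\end{algorithmic}
\end{algorithm}

The algorithm is well defined. In line~3, if $\ip{u_t}{c}\in[\plo_t,\phigh_t]$ then
the answer determines the sign, and otherwise $S_t$ already lies on one side of the
hyperplane $\ip{u_t}{x-c}=0$. In line~5, the intervals $(\eta_k^{4d},\eta_k^{2d}]$
partition $(0,\eps]$.

We bound the wide rounds and the narrow rounds in turn.

\begin{lemma}\label{lem:wide}
There are at most $72d^3\ln(3d)$ wide rounds.
\end{lemma}

\begin{proof}
Let $r=\eps/(8d)$. We claim that $E\supseteq S_t+rB$ at the start of every round $t$.
By \eqref{eq:budget}, this holds initially and is preserved when $E$ does not change.
In a wide round, the width $2s$ of $E$ in direction $u$ is at least $w_t>\eps$. So
every point of $S_{t+1}+rB$ lies in $E$ and satisfies $\ip{u}{x-c}\ge-r\ge-s/(4d)$.
By Lemma~\ref{lem:shallow} it lies in $E(u)$, which proves the claim.

In particular $E$ always contains $v+rB$. After $n$ wide rounds,
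Lemma~\ref{lem:shallow} and \eqref{eq:budget} give
$e^{n/(12d)}\le(\sqrt d/r)^d\le(3d)^{6d^2}$.
\end{proof}

\begin{lemma}\label{lem:narrow}
The widths of the narrow rounds of level $k$ add up to at most $12d^2\sqrt{\eta_k}$,
and at most $12d^2$ of these rounds overprice.
\end{lemma}

\begin{proof}
Write $\eta=\eta_k$, $r=\eta^{4d+1}$ and $V_t=\Vol(S_t+rB)$. By \eqref{eq:budget},
$V_t$ never increases, and since $\sqrt d\le1/\eta$,
\begin{equation}\label{eq:total}
V_{T+1}/V_1\ge(r\eta)^d\ge\eta^{6d^2}.
\end{equation}
In a round of level $k$ we have $r\le\eta w_t$, so $w_t+2r\le(1+2\eta)w_t$. Apply the
Cap Lemma to $S_{t+1}\subseteq S_t$. If the answer is $\theta_t\ge p_t$, take $u=u_t$
and $h=\eta w_t$, which gives $\lambda\ge\eta/2$. Otherwise take $u=-u_t$ and
$h=(1-\eta)w_t$, which gives $\lambda\ge1-3\eta\ge\eta/2$. Since $3d\sqrt\eta\le1$, we
obtain
\begin{align*}
V_{t+1}/V_t&\le1-(\eta/2)^d\le e^{-(\eta/2)^d} &&\text{in either case,}\\
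V_{t+1}/V_t&\le1-(1-3\eta)^d\le3d\eta\le\sqrt\eta &&\text{if we overprice.}
\end{align*}
By \eqref{eq:total}, the second line applies at most $12d^2$ times, and the first at
most $6d^2(2/\eta)^d\ln(1/\eta)$ times. Each width is at most $\eta^{2d}$, so the
widths add up to at most
\[
6d^2(2\eta)^d\ln(1/\eta)\le12d^2\eta\ln(1/\eta)\le12d^2\sqrt\eta. \qedhere
\]
\end{proof}

\subsection{Symmetric loss}

\begin{theorem}\label{thm:sym}
For every $T$, WidthSearch satisfies
\[
\sum_{t=1}^Tw_t\le R_d:=72d^{7/2}\ln(3d)+6d+2 .
\]
In particular, its regret for the symmetric loss is at most $R_d=O(d^4)$.
\end{theorem}

\begin{proof}
Each wide round has width at most $\sqrt d$, and Lemma~\ref{lem:wide} bounds their
number. By Lemma~\ref{lem:narrow}, the narrow rounds contribute at most
$12d^2\sum_k\sqrt{\eta_k}\le12d^2\sum_{j\ge1}(3d)^{-j}\le6d$. The settled rounds
contribute at most $\sum_t1/t^2\le2$.
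\end{proof}

\subsection{Pricing loss}

\begin{theorem}\label{thm:pricing}
For every $T\ge2$, the regret of WidthSearch for the pricing loss is at most
$R_d+12d^{5/2}\log_2\log_2T$. In particular, it is $O(d^4\log\log(dT))$.
\end{theorem}

\begin{proof}
Charge $\sqrt d$ to each wide round and $w_t$ to each other round. As just computed,
the charges total at most $R_d$. Settled rounds never overprice, so the charges cover
the loss of every round except the narrow rounds that overprice. Each of those loses
at most $\sqrt d$, and by Lemma~\ref{lem:narrow} there are at most $12d^2$ of them per
level. Finally, if level $k$ occurs in round $t$, then $1/t^2<w_t\le\eta_k^2$. Hence
$(3d)^{2^k}<t\le T$, and so $k<\log_2\log_2T$.
\end{proof}

\subsection{Efficient implementation}

The numbers $\plo_t$ and $\phigh_t$ are the values of two linear programs with $d$
variables and fewer than $2d+t$ constraints. The level is found by repeated squaring.
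If $E=\{x;\ (x-c)^\top A^{-1}(x-c)\le1\}$ and $b=Au/\sqrt{u^\top Au}$, then $E(u)$ has
center $c+\mu b$ and matrix $(1+\frac1{2d^2})(A-\frac1{d+1}bb^\top)$, with $\mu$ as in
the proof of Lemma~\ref{lem:shallow}. The algorithm computes nothing else.

The numbers involved also stay short. Suppose the contexts are rational, with at most
$L$ bits each. The ellipsoid always contains a ball of radius $\eps/(8d)$ about $v$
and has volume at most $\Vol(B_0)$, so its semi-axes lie between $2^{-\poly(d)}$ and
$2^{\poly(d)}$. We can therefore round as usual \cite[Chapter~3]{GLS88}: dilate $E(u)$
about its center by $1+\frac1{48d^2}$ and keep $\poly(d)$ bits of the center and
matrix, enough for the result to lie between $E(u)$ and its dilate by
$1+\frac1{24d^2}$. This costs a factor of at most $e^{1/(24d)}$ in volume per update,
so it at most doubles the bound of Lemma~\ref{lem:wide} and the constant $R_d$.

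By linear programming duality, each of $\plo_t$ and $\phigh_t$ is a linear combination
of $1$ and the earlier guesses. The coefficients come from a basic dual solution, so
they have a common denominator of $\poly(d,L)$ bits. In a narrow round $1/\eta_k$ is an
integer smaller than $t$. Thus a common denominator of all the guesses gains only
$\poly(d,L)+\log_2t$ bits in round $t$, while $|p_t|\le\sqrt d$. Round $t$ therefore
takes deterministic time $\poly(d,L,t)$.

\section{General loss functions}\label{sec:general}

The paper \cite{PS18} also considers the loss $|\theta_t-p_t|^\beta$ for $\beta>0$,
and its variant in which overpricing costs $1$. For $\beta\ge1$ we have
$w_t^\beta\le d^{(\beta-1)/2}w_t$, so the bounds above apply directly. For $\beta<1$,
let $m=\lceil2d/\beta\rceil$. In the algorithm and in the definition of $\eps$, replace
the exponents $2d$ and $4d$ of $\eta_k$ by $m$ and $2m$, and replace the threshold
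$1/t^2$ by $t^{-2/\beta}$. The proof of Lemma~\ref{lem:wide} now gives $O_{d,\beta}(1)$
wide rounds. The proof of Lemma~\ref{lem:narrow} applies with $r=\eta^{2m+1}$, with
$d(2m+2)$ in place of $6d^2$, and with $w_t^\beta\le\eta^{2d}$ in place of
$w_t\le\eta^{2d}$. A level that occurs in round $t$ still has $\eta_k>1/t$. Hence
$\sum_tw_t^\beta=O_{d,\beta}(1)$ and the algorithm overprices $O_{d,\beta}(\log\log T)$
times. The regret is thus $O_{d,\beta}(1)$ for the first loss and
$O_{d,\beta}(\log\log T)$ for the second.

\begin{thebibliography}{10}
\small

\bibitem{ARS14}
K.~Amin, A.~Rostamizadeh, and U.~Syed.
Repeated contextual auctions with strategic buyers.
In \emph{NIPS}, 2014.

\bibitem{Cai26}
Y.~Cai, A.~Gupta, V.~Gupta, G.~Guruganesh, Y.~Jiang, C.~Liaw, A.~Mehta,
R.~Paes~Leme, G.~Velegkas, and D.~Wang.
Efficient online inverse optimization with $O(d)$ regret.
arXiv:2609.13440, 2026.

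\bibitem{CLP20}
M.~C. Cohen, I.~Lobel, and R.~Paes~Leme.
Feature-based dynamic pricing.
\emph{Management Science}, 66(11):4921--4943, 2020. Preliminary version in \emph{EC}, 2016.

\bibitem{Cos26}
R.~Cosson, F.~Fusco, A.~Gupta, S.~Leonardi, R.~Paes~Leme, and M.~Russo.
Contextual search and bilateral trade with a trace-square-root potential.
arXiv:2611.09615, 2026.

\bibitem{FR26}
Y.~Feng and A.~Rezaeimoghadam.
Optimal contextual pricing in non-stationary environments.
arXiv:2610.39803, 2026.

\bibitem{GLS88}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
\emph{Geometric Algorithms and Combinatorial Optimization}.
Springer, 1988.

\bibitem{KL03}
R.~Kleinberg and T.~Leighton.
The value of knowing a demand curve: bounds on regret for online posted-price auctions.
In \emph{FOCS}, 2003.

\bibitem{LPS21}
A.~Liu, R.~Paes~Leme, and J.~Schneider.
Optimal contextual pricing and extensions.
In \emph{SODA}, 2021. arXiv:2003.01703.

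\bibitem{LPV18}
I.~Lobel, R.~Paes~Leme, and A.~Vladu.
Multidimensional binary search for contextual decision-making.
\emph{Operations Research}, 2018. arXiv:1611.00829.

\bibitem{PS18}
R.~Paes~Leme and J.~Schneider.
Contextual search via intrinsic volumes.
In \emph{FOCS}, pages 268--282, 2018. arXiv:1804.03195.

\end{thebibliography}

\end{document}
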